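\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\df}{=_{\text{df}}}
\newcommand{\step}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\join}{\mathbin{\&}}
\newcommand{\disc}{\sqsubseteq}
\newcommand{\jdisc}{\sqsubseteq^{\&}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\St}{\mathit{St}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\dr}{\mathsf{dr}}
\newcommand{\no}[1]{\mathit{no}_{#1}}
\newcommand{\dia}[1]{\langle #1 \rangle}

\begin{document}

\title{The Discriminating Power of Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Larsen's parameterised bisimilarity and its join-interaction
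  variant, recently studied by Grabmayer and Murgia, compare processes
  relative to an environment.  Each induces a discrimination preorder,
  which says when one environment separates all processes that another
  one does.  For parameterised bisimilarity, Larsen proved that this
  preorder is simulation if environments are image-finite, and left
  the general case open.  For join interaction, no characterisation is
  known.

  This article settles both cases.  Larsen's theorem is shown to hold
  for arbitrary environments, and thus also for weak bisimilarity;
  for finite-state environments, separating processes can be built in
  polynomial time.  In contrast, the discrimination preorder of join
  interaction is proved to be undecidable, already for finite-state
  environments over two actions and for every class of processes that
  contains the finite trees.  Hence, it has no effective
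  characterisation at all.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
\label{sec:introduction}

When a component of a concurrent system is replaced, the old and the
new version rarely behave alike in all circumstances.  It is enough
that they agree on the behaviour that the rest of the system can
exercise.  Compositional methods therefore compare processes relative
to an \emph{environment}, i.e., a further process that describes this
behaviour.  To reuse such a comparison after the surroundings have
changed, one needs to know when equivalence in an environment~$f$
implies equivalence in an environment~$e$.  This is the
\emph{discrimination preorder} $e \disc f$.

The classic theory of this kind is Larsen's \emph{parameterised
  bisimilarity}~\cite{Lar86, Lar87}, which has lately been employed in
the study of contextual behavioural metrics~\cite{DalMur23}.  Here,
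two processes play the bisimulation game while following one and the
same run of the environment.  Larsen's Main Theorem states that
$e \disc f$ holds exactly if~$f$ simulates~$e$.  However, the theorem
assumes that environments are \emph{image-finite}.  This excludes
unbounded nondeterminism, which arises even from finitely branching
systems as soon as one abstracts from internal steps.  The extension to
image-infinite environments is left open in~\cite{Lar86}, and we are
not aware of a later solution.

A more direct way to take an environment into account is to compose
each process with it synchronously and to ask whether the results are
bisimilar.  Larsen mentions this alternative at the end
of~\cite{Lar87} and sets it aside, since it lacks properties that he
establishes for his own notion.  Grabmayer and Murgia~\cite{GraMur25}
have taken it up under the name \emph{join-interaction parameterised
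  bisimilarity}.  They show that it agrees with Larsen's notion for
deterministic environments and is coarser in general.  They also prove
the analogue of Larsen's theorem for the variant in which bisimilarity
is replaced by the simulation preorder.  For bisimilarity itself, the
discrimination preorder of join interaction has remained without a
characterisation.

We first prove Larsen's theorem without any assumption on environments
(cf.\ Sec.~\ref{sec:param}).  To do so, we close the environments under
finite conjunctions.  This yields, for each~$f$, a single pair of
processes that is identified by~$e$ exactly if~$f$ simulates~$e$.  The
argument is short, needs no approximants and carries over to weak
bisimilarity.  The pair is infinitely branching in general, and we show
that this cannot be avoided by determining the preorder for
image-finite processes, too.  Along the way, we obtain separating
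processes of polynomial size for finite-state environments.

Our second contribution is that the discrimination preorder of join
interaction is \emph{undecidable} (cf.\ Sec.~\ref{sec:join}).  This
holds (i)~for finite-state environments, (ii)~over an alphabet of two
actions and (iii)~no matter whether one compares finite trees,
finite-state processes or arbitrary processes.  Thus, the lack of a
counterpart to Larsen's theorem is inherent.  The question is akin to
view determinacy in databases~\cite{NasSegVia10}, which is undecidable
for conjunctive queries~\cite{GogMar15}.  That setting differs from
ours, however, since join interaction can neither copy nor rename
behaviour and its result is observed only up to bisimilarity.  Our
proof instead computes in the commutative monoid of processes.  It
borrows the treatment of zero tests by forking from Lincoln et
al.'s work on linear logic~\cite{LMSS92}.

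%----------------------------------------------------------------------
\section{Discrimination for Parameterised Bisimilarity}
\label{sec:param}

We fix a set~$A$ of actions.  A \emph{labelled transition system}
(LTS) is a set~$S$ of states with a transition relation
$\longrightarrow \,\subseteq S \times A \times S$.  Depending on its
role, a state of an LTS is called a \emph{process} or an
\emph{environment}; states of different LTSs are compared in the
disjoint union.  A process is \emph{image-finite} if each reachable
state has finitely many $a$-successors for each $a \in A$.  It is
\emph{finite-state} if only finitely many states and transitions are
reachable, and a \emph{finite tree} if these moreover form a tree.  We
use prefix~$a.p$, sum and the inactive process~$0$ as in
CCS~\cite{Mil89}, and write~$1$ for the one-state process with a loop
for every action.

A relation~$\mc{R}$ is a \emph{simulation} if $(p,q) \in \mc{R}$ and
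$p \step{a} p'$ imply $\exists q'.\, q \step{a} q'$ and
$(p',q') \in \mc{R}$.  We write $p \le q$ if $(p,q)$ lies in a
simulation, and $p \sim q$ if it lies in a symmetric one.

\begin{defi}[Parameterised Bisimilarity~\cite{Lar86, Lar87}]
  A family $(\mc{R}_e)_e$ of relations on processes, indexed by the
  states of an LTS, is a \emph{parameterised bisimulation} if for all
  $(p,q) \in \mc{R}_e$ and $e \step{a} e'$:
  \begin{enumerate}[\bf(i):]
  \item $p \step{a} p'$ implies $\exists q'.\, q \step{a} q'$ and
    $(p',q') \in \mc{R}_{e'}$,
  \item $q \step{a} q'$ implies $\exists p'.\, p \step{a} p'$ and
    $(p',q') \in \mc{R}_{e'}$.
  \end{enumerate}
  We write $p \sim_e q$ if $(p,q) \in \mc{R}_e$ for such a family.
  The \emph{discrimination preorder} is given by $e \disc f$ if
  $p \sim_f q$ implies $p \sim_e q$, for all processes~$p,q$.  For a
  class~$\mc{C}$ of processes, $e \disc_{\mc{C}} f$ denotes the same
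  condition for all $p,q \in \mc{C}$.
\label{def:param}
\end{defi}

\noindent
Each~$\sim_e$ is an equivalence.  As usual, $p \sim_e q$ holds exactly
if Conds.~(i) and~(ii) hold with~$\sim_{e'}$ in place
of~$\mc{R}_{e'}$.  Part~(a) of the following lemma is the easy half of
Larsen's theorem.

\begin{lem}
  \textbf{(a)}~If $e \le f$, then $e \disc f$.
  \textbf{(b)}~If $p \sim_e q$, $t \le e$ and $t \le p$, then
  $t \le q$.
\label{lem:basic}
\end{lem}

\begin{proof}
  For~(a), the relations
  $\mc{R}_e \df \{(p,q) \mid \exists f.\, e \le f,\ p \sim_f q\}$ form
  a parameterised bisimulation, since every step of~$e$ is matched by
  one of~$f$.  For~(b), the set of all pairs~$(t,q)$ satisfying the
  premises for some~$p$ and~$e$ is a simulation: a step
  $t \step{a} t'$ is matched by $e \step{a} e'$ and $p \step{a} p'$,
  and these give $q \step{a} q'$ with $p' \sim_{e'} q'$.
\end{proof}

\subsection{Arbitrary Environments}
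\label{subsec:arbitrary}

For the converse of Lemma~\ref{lem:basic}(a) we must find processes
that~$f$ identifies and~$e$ separates.  We take them from an LTS whose
states are finite sets of environments, read as conjunctions.

\begin{defi}[Conjunctive Closure]
  The \emph{conjunctive closure}~$E^{\wedge}$ of an LTS~$E$ has as
  states the finite subsets of~$E$, including~$\emptyset$, and the
  following transitions: \medskip

  \noindent
  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{$\quad$}l@{}}
  (Cover) & $S \step{a} T$ & if &
  $\forall s {\in} S\; \exists t {\in} T.\; s \step{a} t$
  \end{tabular}
\label{def:closure}
\end{defi}

\noindent
This rule is familiar from the subset construction for alternating
automata~\cite{CKS81}.  It is essential here that~$T$ may contain
states that are not needed to cover~$S$.

\begin{lem}
  Let~$S$ be a state of~$E^{\wedge}$ and $f \in E$.  Then:
  \begin{enumerate}[\bf(a):]
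  \item $t \le \emptyset$ for every process~$t$, and $S \le s$ for
    every $s \in S$;
  \item $S \sim_f S \cup \{f\}$.
  \end{enumerate}
\label{lem:closure}
\end{lem}

\begin{proof}
  Part~(a) holds since $\emptyset \step{a} \emptyset$ for all~$a$, and
  since $\{(S,s) \mid s \in S\}$ is a simulation by Rule~(Cover).  For
  Part~(b), let~$\mc{R}_f$ consist of all pairs $(S, S \cup \{f\})$
  and all pairs~$(S,S)$.  The latter pairs are unproblematic, so we
  check Def.~\ref{def:param} for $(S, S \cup \{f\})$ and
  $f \step{a} f'$:
  \begin{enumerate}[\bf(i):]
  \item $S \step{a} T$ implies $S \cup \{f\} \step{a} T \cup \{f'\}$,
    and $(T, T \cup \{f'\}) \in \mc{R}_{f'}$.
  \item $S \cup \{f\} \step{a} T$ implies $S \step{a} T$, and
    $(T,T) \in \mc{R}_{f'}$. \qedhere
  \end{enumerate}
\end{proof}

\begin{thm}[Discrimination is Simulation]
  Let~$e$ and~$f$ be states of an arbitrary LTS~$E$.  Then, the
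  following are equivalent: \emph{(i)}~$e \le f$;
  \emph{(ii)}~$e \disc f$; \emph{(iii)}~$\emptyset \sim_e \{f\}$
  in~$E^{\wedge}$.
\label{thm:larsen}
\end{thm}

\begin{proof}
  ``(i)$\Longrightarrow$(ii)'' is Lemma~\ref{lem:basic}(a).
  ``(ii)$\Longrightarrow$(iii)'' holds since $\emptyset \sim_f \{f\}$
  by Lemma~\ref{lem:closure}(b).  For ``(iii)$\Longrightarrow$(i)'',
  we have $e \le e$ and $e \le \emptyset$.  Hence, $e \le \{f\}$ by
  Lemma~\ref{lem:basic}(b), and $\{f\} \le f$ by
  Lemma~\ref{lem:closure}(a).
\end{proof}

\noindent
Note that the theorem remains true when processes are drawn from any
fixed LTS that contains~$E^{\wedge}$, and that~$E^{\wedge}$ is
countable if~$E$ is.

To treat weak bisimilarity, let $\tau \in A$ be the internal action.
The \emph{saturation} of an LTS has a $\tau$-transition for every
sequence $(\step{\tau})^{\ast}$, and an $a$-transition with
$a \ne \tau$ for every sequence
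$(\step{\tau})^{\ast} \step{a} (\step{\tau})^{\ast}$.  We write
$p \approx_e q$ if $p \sim_e q$ holds after saturating both the
processes and the environment.  Similarly, $f$ \emph{weakly
  simulates}~$e$ if $e \le f$ holds after saturation.

\begin{cor}
  For arbitrary environments~$e$ and~$f$, we have
  ${\approx_f} \subseteq {\approx_e}$ if and only if $f$ weakly
  simulates~$e$.
\label{cor:weak}
\end{cor}

\begin{proof}
  ``$\Longleftarrow$'' follows from Lemma~\ref{lem:basic}(a).  For
  ``$\Longrightarrow$'', observe that an LTS is its own saturation
  exactly if all states have a $\tau$-loop and each sequence
  $\step{\tau}\step{a}$ or $\step{a}\step{\tau}$, with $a \in A$, can
  be shortcut by~$\step{a}$.  By Rule~(Cover), $E^{\wedge}$ inherits
  both properties from~$E$.  Thus, if~$E$ is the saturated LTS of~$e$
  and~$f$, then $\sim_f$ and~$\sim_e$ agree on~$E^{\wedge}$
  with~$\approx_f$ and~$\approx_e$, resp.  Now apply
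  Lemma~\ref{lem:closure}(b) and Thm.~\ref{thm:larsen}.
\end{proof}

\subsection{Finite and Image-Finite Processes}
\label{subsec:finite}

The closure~$E^{\wedge}$ is exponentially large for finite~$E$, and
infinitely branching otherwise.  We now show that the first blow-up
can be avoided while the second cannot.

Call a finite acyclic LTS \emph{reduced} if, for each state and
action~$a$, distinct $a$-successors are incomparable wrt.~$\le$.  Any
finite acyclic LTS can be reduced in polynomial time by keeping, for
each state and action, one successor from each $\le$-maximal class.
This is the removal of `little brothers' of~\cite{BusGru03}.  Each
state stays simulation equivalent to its original: one direction is
trivial, and for the other one relates each original~$u$ to the new
copies of all~$w$ with $u \le w$.

\begin{defi}[Variants]
  Let~$T$ be a reduced LTS.  The \emph{variants} of $u \in T$ are new
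  states~$u^{\top}$ and~$u^{\theta}$, one for each transition~$\theta$
  leaving~$u$.  For variants~$x$ of~$u$ and~$y$ of~$v$, we let:
  \medskip

  \noindent
  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{$\quad$}l@{}}
  (Var) & $x \step{a} y$ & if &
  $\theta = (u,a,v)$ is a transition and
  $(x,y) \ne (u^{\theta}, v^{\top})$
  \end{tabular}
\label{def:variants}
\end{defi}

\noindent
Thus, $u^{\theta}$ differs from~$u^{\top}$ by one missing transition.
Clearly, $u \le u^{\top}$, and $x \le u$ for each variant~$x$ of~$u$.

\begin{lem}
  Let $\theta = (u,a,v)$ be a transition of a reduced LTS and~$f$ be
  an arbitrary environment.  Then, \emph{(a)}~$u \not\le u^{\theta}$
  and \emph{(b)}~$u^{\top} \sim_f u^{\theta}$ if no $a$-successor
  of~$f$ simulates~$v$.
\label{lem:variants}
\end{lem}

\begin{proof}
  Both parts are by induction on the length of a longest path
  from~$u$.

  (a)~Assume $u \le u^{\theta}$.  Then, $u^{\theta} \step{a} y$ with
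  $v \le y$, where~$y$ is a variant of some $a$-successor~$w$ of~$u$.
  Since $v \le y \le w$ and the LTS is reduced, $w = v$.  By
  Rule~(Var), $y \ne v^{\top}$, so $y = v^{\eta}$ for some~$\eta$.
  This contradicts the induction hypothesis.

  (b)~All transitions of~$u^{\top}$ and~$u^{\theta}$ can be matched by
  themselves, except for $u^{\top} \step{a} v^{\top}$.  Let
  $f \step{a} f'$.  As $v \not\le f'$, there is a transition
  $\eta = (v,b,w)$ such that no $b$-successor of~$f'$ simulates~$w$.
  By induction hypothesis, $v^{\top} \sim_{f'} v^{\eta}$, and we can
  answer with $u^{\theta} \step{a} v^{\eta}$.
\end{proof}

\begin{thm}[Discrimination on Small Processes]
  Let~$e$ and~$f$ be environments.
  \begin{enumerate}[\bf(a):]
  \item If~$e$ and~$f$ are finite-state and $e \not\le f$, then
    acyclic finite-state processes~$p,q$ with $p \sim_f q$ and
    $p \not\sim_e q$ can be computed in polynomial time.
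  \item Let~$\mc{C}$ be a class of image-finite processes that
    contains all finite trees.  Then, $e \disc_{\mc{C}} f$ if and only
    if every finite tree simulated by~$e$ is simulated by~$f$.
  \end{enumerate}
\label{thm:small}
\end{thm}

\begin{proof}
  Suppose that~$t$ is acyclic and finite-state with $t \le e$ and
  $t \not\le f$.  We may assume its LTS to be reduced.  There is a
  transition $\theta = (t,a,v)$ such that no $a$-successor of~$f$
  simulates~$v$, whence $t^{\top} \sim_f t^{\theta}$ by
  Lemma~\ref{lem:variants}(b).  Moreover,
  $t^{\top} \not\sim_e t^{\theta}$, since otherwise
  Lemma~\ref{lem:basic}(b) would give $t \le t^{\theta}$.

  For Part~(a), let~$k$ be the product of the numbers of states of~$e$
  and~$f$.  Take $t = (e,k)$ in the LTS with transitions
  $(e',j+1) \step{a} (e'',j)$ for $e' \step{a} e''$ and $j < k$.
  Then, $t \le e$.  Also, $t \not\le f$ because the relations
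  $\{(e',f') \mid (e',j) \le f'\}$ are the usual approximants
  of~$\le$, which are stable from $j = k$ on.
  For Part~(b)``$\Longrightarrow$'', argue by contraposition and
  unfold $t^{\top}$ and~$t^{\theta}$ into finite trees.

  For Part~(b)``$\Longleftarrow$'', we adapt the argument of Hennessy
  and Milner~\cite{HenMil85}.  Let~$\mc{R}_e$ contain those pairs of
  image-finite processes that are related by~$\sim_t$ for all finite
  trees $t \le e$.  By assumption and Lemma~\ref{lem:basic}(a),
  $\mc{R}_e$ contains all pairs from~$\mc{C}$ that are related
  by~$\sim_f$.  So it suffices to show that these symmetric relations
  form a parameterised bisimulation.  Let $(p,q) \in \mc{R}_e$,
  $e \step{a} e'$ and $p \step{a} p'$, and let $q_1, \ldots, q_n$ be
  the $a$-successors of~$q$.  If no $(p',q_i)$ is in~$\mc{R}_{e'}$,
  choose finite trees $t_i \le e'$ with $p' \not\sim_{t_i} q_i$ and
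  put $t \df t_1 + \cdots + t_n$.  Then, $p' \not\sim_t q_i$ for
  all~$i$ by Lemma~\ref{lem:basic}(a), whence $p \not\sim_{a.t} q$.
  This is impossible since $a.t \le e$.
\end{proof}

\noindent
For example, let~$e$ be an $a$-loop and $f \df \sum_{n \ge 1} a^n.0$.
Then, $e \not\le f$, although both simulate the same finite trees.
Hence, every pair that is identified by~$f$ and separated by~$e$
contains a process that is not image-finite.

%----------------------------------------------------------------------
\section{Discrimination for Join Interaction}
\label{sec:join}

In Def.~\ref{def:param}, both processes see the same transition of the
environment.  With join interaction, the two copies of the environment
may resolve their choices differently.

\begin{defi}[Join Interaction, see~\cite{Lar87, GraMur25}]
  The \emph{join}~$p \join e$ is given by the following rule: \medskip

  \noindent
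  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{$\quad$}l@{}}
  (Join) & $p \join e \step{a} p' \join e'$ & if &
  $p \step{a} p'$ and $e \step{a} e'$
  \end{tabular}
  \medskip

  \noindent
  We write $e \jdisc f$ if $p \join f \sim q \join f$ implies
  $p \join e \sim q \join e$, for all processes~$p,q$.  Again,
  $e \jdisc_{\mc{C}} f$ denotes the same condition for all
  $p,q \in \mc{C}$.
\label{def:join}
\end{defi}

\noindent
One half of Larsen's theorem survives:

\begin{prop}
  $e \jdisc f$ implies $e \le f$, but not vice versa.
\label{prop:join}
\end{prop}

\begin{proof}
  The pairs $(p \join f, q \join f)$ with $p \sim_f q$ form a
  bisimulation.  Thus, $\emptyset \join f \sim \{f\} \join f$ by
  Lemma~\ref{lem:closure}(b), and $e \jdisc f$ yields
  $e \le \emptyset \join e \sim \{f\} \join e \le \{f\} \le f$.
  For the converse, take $e = a.b.0$ and $f = a.b.0 + a.0$.  Then,
  $e \le f$ and $e \join f \sim f \sim f \join f$, whereas
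  $e \join e \sim e \not\sim f \sim f \join e$.
\end{proof}

\noindent
One might hope to repair this by a finer, simulation-like relation.
The next theorem rules out any decidable one.

\begin{thm}[Join Discrimination is Undecidable]
  Let $A = \{a,b\}$ and~$\mc{C}$ be any class of processes that
  contains all finite trees.  Then, it is undecidable whether
  $e \jdisc_{\mc{C}} f$ holds for given finite-state environments~$e$
  and~$f$.
\label{thm:undecidable}
\end{thm}

\noindent
We first reduce a problem about sets of processes to
discrimination, and then encode counter machines in that problem.

\subsection{Common Multiples}
\label{subsec:multiples}

From now on, $A = \{a,b\}$.  Bisimilarity is a congruence for join,
and join is commutative and associative with unit~$1$ up to~$\sim$.
We thus identify bisimilar processes, write~$=$ for~$\sim$ and~$pq$
for $p \join q$, and speak of products, powers and multiples.  For
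sets~$X,G$ of processes, let $XG \df \{xg \mid x \in X,\, g \in G\}$
and $a.X \df \sum_{x \in X} a.x$.  Every process has the form
$a.X + b.Y$ for unique sets~$X$ and~$Y$, and
\begin{equation*}
  (a.X + b.Y)(a.X' + b.Y') \;=\; a.(XX') + b.(YY').
\end{equation*}

\begin{defi}[Common Multiple]
  An \emph{instance} $(G,H,U,U')$ consists of four finite sets of
  finite-state processes.  A set~$Z$ is a \emph{common multiple} if
  $Z = XG = YH$ for some sets~$X$ and~$Y$.  It is a \emph{violation}
  if moreover $ZU \ne ZU'$, and a \emph{finite violation} if~$X$
  and~$Y$ can in addition be chosen as finite sets of finite trees.
\label{def:multiple}
\end{defi}

\begin{lem}
  From an instance one can compute finite-state environments~$e$
  and~$f$ such that:
  \begin{enumerate}[\bf(a):]
  \item if there is no violation, then $e \jdisc f$;
  \item if there is a finite violation, then there are finite
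    trees~$p,q$ with $pf = qf$ and $pe \ne qe$.
  \end{enumerate}
\label{lem:reduction}
\end{lem}

\begin{proof}
  Write $[X,w]$ for $a.X + b.w$.  We use the marks $m_1 \df a.0$,
  $m_2 \df b.0$ and $m \df a.0 + b.0$, which satisfy $m_1 m_2 = 0$ and
  $m\, m_i = m_i m_i = m_i$.  Define
  \begin{gather*}
    g \df [G,m_1], \qquad h \df [H,m_2], \qquad
    u \df [U,1], \qquad u' \df [U',1], \\
    f \df a.g + a.h, \qquad e \df a.(gu) + a.(hu').
  \end{gather*}

  (a)~Suppose $xg = yh$, and let~$X$ and~$Y$ be the sets of
  $a$-successors of~$x$ and~$y$, resp.  Then, $Z \df XG = YH$ is a
  common multiple, so $ZU = ZU'$.  Since~$u$ and~$u'$ leave
  $b$-successors unchanged, we get $xgu = xgu' = yhu'$.  Now put
  $\Phi(z) \df zu$ if~$z$ is a multiple of~$g$, and
  $\Phi(z) \df zu'$ otherwise.  By the above, $\Phi(xg) = xgu$ and
  $\Phi(xh) = xhu'$ for every process~$x$.  Hence, if $pf = a.P$, then
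  $pe = a.\Phi(P)$.  So~$pf$ determines~$pe$, for every process~$p$.

  (b)~Let $Z = XG = YH$ be a finite violation, and consider the
  following four finite trees and their products with~$g$ and~$h$:
  \begin{center}
  \begin{tabular}{l|ll}
                     & times~$g$    & times~$h$    \\ \hline
    $x_1 \df [X,m_2]$ & $[Z,0]$      & $[XH,m_2]$   \\
    $y_1 \df [Y,m_1]$ & $[YG,m_1]$   & $[Z,0]$      \\
    $x_2 \df [X,m]$   & $[Z,m_1]$    & $[XH,m_2]$   \\
    $y_2 \df [Y,m]$   & $[YG,m_1]$   & $[Z,m_2]$
  \end{tabular}
  \end{center}
  Put $p \df a.\{x_1,x_2,y_2\}$ and $q \df a.\{y_1,x_2,y_2\}$.  The
  table shows $pf = qf$.  However, the only successor of~$pe$ with
  mark~$0$ is $[ZU,0]$, and the only such successor of~$qe$ is
  $[ZU',0]$.  Thus, $pe \ne qe$.
\end{proof}

\subsection{Tokens}
\label{subsec:tokens}

To store data in processes we need tuples and two kinds of tokens.
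\emph{Tuples} are defined by $\langle\,\rangle \df 1$ and
$\langle p_1, \ldots, p_k \rangle \df
 b.p_1 + a.\langle p_2, \ldots, p_k \rangle$.  Tuples of the same
length are multiplied componentwise, and
$\langle 1, \ldots, 1 \rangle = 1$.  The \emph{tokens} are the
finite-state processes
\begin{equation*}
  \lambda \df a.a.1 + a.b.1
  \qquad\text{and}\qquad
  \kappa \df a.\kappa + a.\kappa' + b.1,
  \quad\text{where } \kappa' \df a.1.
\end{equation*}
Their powers can be told apart in Hennessy-Milner
logic~\cite{HenMil85}, whose formulas respect bisimilarity.  We
abbreviate $\neg\dia{a}\mathit{tt}$ by~$\no{a}$, and similarly for~$b$.

\begin{lem}
  \textbf{(a)}~$\lambda^3 = \lambda^2$, and some formula holds
  for~$\lambda^n$ exactly if $n = 1$.
  \textbf{(b)}~For each $N \in \Nat$, some formula holds
  for~$\kappa^n$ exactly if $n = N$.
\label{lem:tokens}
\end{lem}

\begin{proof}
  (a)~Both~$\lambda^2$ and~$\lambda^3$ equal $a.\{a.1,\, b.1,\, 0\}$.
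  A suitable formula is
  $\no{b} \wedge \neg\dia{a}(\no{a} \wedge \no{b})$.

  (b)~Let $\varphi_0 \df \mathit{tt}$ and
  $\varphi_{k+1} \df \dia{a}(\no{b} \wedge \varphi_k)$.  The
  $a$-successors of $\kappa^n \kappa'^j$ are the processes
  $\kappa^{n-i} \kappa'^i$ with $0 \le i \le n$, and such a process
  satisfies~$\no{b}$ exactly if $i \ge 1$.  By induction on~$k$,
  $\kappa^n \kappa'^j$ satisfies~$\varphi_k$ exactly if $n \ge k$.
  Now take $\varphi_N \wedge \neg\varphi_{N+1}$.
\end{proof}

\noindent
We will also cut processes off at a given depth, using the finite
trees $d_0 \df 0$ and $d_{n+1} \df a.d_n + b.d_n$.  Two facts follow by
induction on~$n$: \medskip

\noindent
\begin{tabular}{@{}l@{$\quad$}p{0.86\textwidth}@{}}
(Cut1) & A formula of modal depth at most~$n$ holds for~$p$ if and
  only if it holds for~$d_n p$. \\
(Cut2) & Up to bisimilarity, there are only finitely many processes of
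  the form~$d_n p$, and each of them is a finite tree.
\end{tabular}

\subsection{Encoding of Counter Machines}
\label{subsec:encoding}

A \emph{two-counter machine}~$M$ has a finite set~$L$ of locations,
with an initial location~$\ell_0$ and two distinct terminal
locations~$\acc$ and~$\rej$.  Every non-terminal location~$\ell$
carries one of the following instructions, where $i \in \{1,2\}$:
\medskip

\noindent
\begin{tabular}{@{$\qquad$}l@{$\quad$}l@{}}
\emph{increment:} & $c_i := c_i + 1$; goto~$\ell'$ \\
\emph{test:} & if $c_i = 0$ then goto~$\ell'$ else
  ($c_i := c_i - 1$; goto~$\ell''$)
\end{tabular}
\medskip

\noindent
The machine \emph{accepts} (\emph{rejects}) if its run from~$\ell_0$
with both counters zero reaches~$\acc$ ($\rej$).  No decidable set
contains all accepting machines and no rejecting one.  This follows
from the recursive inseparability of the Turing machines that stop
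with output~$0$ and those that stop with output~$1$~\cite{Rog67},
together with Minsky's simulation~\cite{Min67}.

The idea of our encoding is as follows.  If $Z = XG$, then each
$z \in Z$ has a factor from~$G$ that can be exchanged for any other
element of~$G$ without leaving~$Z$.  We can choose the new factor, but
we have no say in which factor is given up.  This is a game, in which
our opponent will announce the outcomes of tests and we will punish
wrong announcements, as in the and-branching machines
of~\cite{LMSS92}.  Join is not cancellative, so one cannot simply
count the tokens of an unknown process.  Instead, a counter value will
be a number of tokens that are \emph{missing} wrt.\ a fixed target.

\begin{defi}[Rules]
  Let $\St_0 \df L \cup \{\dr_1, \dr_2\}$ and
  $\St \df \St_0 \cup \{\hat{s} \mid s \in \St_0\}$, with fresh
  \emph{control states}~$\dr_j$ and~$\hat{s}$, and let $\star$ be a
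  further symbol.  A \emph{port} is a pair
  $(s,v) \in (\St \cup \{\star\}) \times \Nat^2$, and a \emph{rule} is
  a finite set of ports.  With unit vectors $\delta_1, \delta_2$, the
  set~$\mc{G}$ consists of these rules: \medskip

  \noindent
  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{}}
  (Inc) & $\{(\ell,\delta_i),\, (\widehat{\ell'},0)\}$ &
    for each increment \\
  (Zero) & $\{(\ell,0),\, (\widehat{\ell'},0),\,
    (\widehat{\acc},\delta_i)\}$ & for each test \\
  (Dec) & $\{(\ell,0),\, (\widehat{\ell''},\delta_i),\,
    (\widehat{\dr}_{3-i},0)\}$ & for each test \\
  (Acc) & $\{(\acc,0),\, (\widehat{\acc},\delta_1),\,
    (\widehat{\acc},\delta_2),\, (\star,0)\}$ & \\
  (Drain) & $\{(\dr_j,0),\, (\widehat{\dr}_j,\delta_j),\,
    (\star,0)\}$ & for $j \in \{1,2\}$ \\
  (Rej) & $\{(\rej,0)\}$ & \\
  (Idle) & $\{(\hat{s},0)\}$ & for $s \in \St_0$ \\
  (End) & $\{(\star,0)\}$ &
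  \end{tabular}
  \medskip

  \noindent
  The set~$\mc{H}$ consists of Rule~(End) and: \medskip

  \noindent
  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{}}
  (Pass) & $\{(\hat{s},0),\, (s,0)\}$ & for $s \in \St_0$
  \end{tabular}
\label{def:rules}
\end{defi}

\noindent
Observe that a state from~$\St_0$ occurs in a rule of~$\mc{G}$ only in
the port that is listed first.  This is the purpose of the
copies~$\hat{s}$ and of the second rule set.

\begin{defi}[Instance of a Machine]
  Let $K \df \St \cup \mc{G} \cup \mc{H}$.  We use tuples with one
  coordinate for each $k \in K$ and one for each counter.  For
  $k \in K$, tuple~$\lambda_k$ has~$\lambda$ in coordinate~$k$.  For
  $n \in \Nat^2$, tuple~$\kappa^n$ has $\kappa^{n_1}$
  and~$\kappa^{n_2}$ in the counter coordinates.  All other entries of
  these tuples are~$1$.  Further, let
  \begin{equation*}
    \lambda_{\star} \df \prod_{s \in \St} \lambda_s, \qquad
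    \mu_s \df \prod_{s' \in \St \setminus \{s\}} \lambda_{s'}
    \quad (s \in \St), \qquad
    \mu_{\star} \df 1,
  \end{equation*}
  so that $\lambda_s \mu_s = \lambda_{\star}$ for all
  $s \in \St \cup \{\star\}$.  With
  $D \df \{\lambda_k^2 \mid k \in K\}$, the \emph{instance of~$M$} is
  given by:
  \begin{align*}
    G &\df \{\lambda_r \lambda_s \kappa^v \mid
             r \in \mc{G},\, (s,v) \in r\} \cup D, &
    U' &\df \{1\} \cup \{\mu_{\ell_0}\} D, \\
    H &\df \{\lambda_r \lambda_s \kappa^v \mid
             r \in \mc{H},\, (s,v) \in r\} \cup D, &
    U &\df U' \cup \{\mu_{\ell_0}\}.
  \end{align*}
\label{def:instance}
\end{defi}

\noindent
The factors~$\lambda_r$ keep different rules from interfering, which
will matter for rejecting machines.  For accepting machines we must
cope with arbitrary processes.  The following proof therefore uses
only the laws of commutative monoids and $\lambda_k^3 = \lambda_k^2$.

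\begin{lem}
  If~$M$ accepts, then its instance has no violation.
\label{lem:accept}
\end{lem}

\begin{proof}
  Let $Z = XG = YH$ and $z_0 \in Z$.  We have to show that the
  \emph{target} $z^{\ast} \df z_0 \mu_{\ell_0}$ lies in~$ZU'$.
  If~$z^{\ast}$ is a multiple of some~$\lambda_k^2$, then
  $z^{\ast} = z^{\ast} \lambda_k^2 = z_0 \mu_{\ell_0} \lambda_k^2 \in
  ZU'$.  So we assume:
  \begin{equation}
    z^{\ast} \text{ is not a multiple of any element of } D.
    \tag{$\ast$}
  \end{equation}
  Call $(s,c) \in (\St \cup \{\star\}) \times \Nat^2$
  \emph{represented} if $z \mu_s \kappa^c = z^{\ast}$ for some
  $z \in Z$.  Then, $(\ell_0,0)$ is represented due to~$z_0$.  If
  $(\star,0)$ is represented, then $z^{\ast} \in Z \subseteq ZU'$ and
  we are done.  We first prove an auxiliary result:
  \begin{quote}
    Let $(s,c)$ be represented and $s \in \St$.  Then, each
    of~$\mc{G}$ and~$\mc{H}$ contains a rule~$r$ with a port~$(s,v)$
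    such that $(s', c+v-v')$ is represented for all $(s',v') \in r$
    with $c+v-v' \in \Nat^2$.
  \end{quote}
  We treat~$\mc{G}$; the case of~$\mc{H}$ is the same.  Let
  $z \mu_s \kappa^c = z^{\ast}$ and $z = xg$ with $x \in X$ and
  $g \in G$.  By~($\ast$) we have $g \notin D$, so
  $g = \lambda_r \lambda_{s''} \kappa^v$ for some $r \in \mc{G}$ and
  $(s'',v) \in r$.  If $s'' \ne s$, then $\lambda_{s''}$ and~$\mu_s$
  share a factor~$\lambda_k$: take $k = s''$ if $s'' \in \St$, and any
  $k \in \St \setminus \{s\}$ if $s'' = \star$.  This
  contradicts~($\ast$).  Hence, $s'' = s$ and
  $z^{\ast} = x \lambda_r \lambda_{\star} \kappa^{c+v}$.  For
  $(s',v') \in r$, the process
  $z' \df x \lambda_r \lambda_{s'} \kappa^{v'}$ lies in $XG = Z$.  If
  $c+v-v' \in \Nat^2$, then
  $z' \mu_{s'} \kappa^{c+v-v'} = z^{\ast}$, as required.

  Applied to~$\mc{H}$, this result shows that $(s,c)$ is represented
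  whenever $(\hat{s},c)$ is, because only one rule of~$\mc{H}$ has a
  port at~$\hat{s}$.  We use this tacitly below, and otherwise apply
  the result to~$\mc{G}$.  The only rule of~$\mc{G}$ with a port
  at~$\acc$ is~(Acc).  It lets us decrease either counter while it is
  positive, and then move to~$\star$.  Rule~(Drain) does the same
  at~$\dr_j$ for counter~$j$ only.  Therefore:
  \begin{enumerate}[(1)]
  \item if some $(\acc,c)$ is represented, then so is $(\star,0)$;
  \item if some $(\dr_{3-i},c)$ with $c_i = 0$ is represented, then so
    is $(\star,0)$.
  \end{enumerate}
  Assume now that $(\star,0)$ is not represented.  We show by
  induction that all configurations of the run of~$M$ are represented,
  which contradicts~(1) since~$M$ accepts.  Let $(\ell,c)$ be
  represented and non-terminal, and consider the rule of~$\mc{G}$
  provided by the auxiliary result:
  \begin{itemize}
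  \item \textbf{(Inc):} Then, $(\ell', c + \delta_i)$ is represented,
    and this is the next configuration.
  \item \textbf{(Zero):} If $c_i > 0$, then $(\acc, c - \delta_i)$ is
    represented, which is excluded by~(1).  Thus, $c_i = 0$, and the
    next configuration $(\ell',c)$ is represented.
  \item \textbf{(Dec):} Here, $(\dr_{3-i},c)$ is represented, whence
    $c_i > 0$ by~(2).  Thus, the next configuration is
    $(\ell'', c - \delta_i)$, and it is represented. \qedhere
  \end{itemize}
\end{proof}

For a rejecting machine we construct a violation.  We first describe
it in terms of rules, where a vector now gives the numbers of tokens
that are present.

\begin{defi}[Witness]
  A set $W \subseteq (\St \cup \{\star\}) \times \Nat^2$ is a
  \emph{witness} if, for all $(s,n) \in W$, each of~$\mc{G}$
  and~$\mc{H}$ contains a rule~$r$ with a port~$(s,v)$ such that
  $n - v \in \Nat^2$ and $(s', n-v+v') \in W$ for all $(s',v') \in r$.
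\label{def:witness}
\end{defi}

\begin{lem}
  If~$M$ rejects, then there are a witness~$W$ and a vector
  $\bar{N} \in \Nat^2$ with $(\ell_0,\bar{N}) \in W$ and
  $(\star,\bar{N}) \notin W$.
\label{lem:witness}
\end{lem}

\begin{proof}
  Let~$N$ exceed all counter values in the finite run of~$M$, and put
  $\bar{N} \df (N,N)$.  Let~$W$ consist of the following pairs:
  \medskip

  \noindent
  \begin{tabular}{@{}l@{$\quad$}l@{$\quad$}l@{}}
  (W1) & $(\ell, \bar{N} - c)$ &
    for each configuration $(\ell,c)$ of the run \\
  (W2) & $(\acc,n)$ and $(\star,n)$ & if $n_1 > N$ or $n_2 > N$ \\
  (W3) & $(\dr_j,n)$ and $(\star,n)$ &
    if $n_{3-j} < N$, for $j \in \{1,2\}$ \\
  (W4) & $(\hat{s},n)$ &
    if $s \in \St_0$ and $(s,n)$ arises from (W1)--(W3)
  \end{tabular}
  \medskip

  \noindent
  Clearly, $(\ell_0,\bar{N}) \in W$ and $(\star,\bar{N}) \notin W$.
  For~$\mc{H}$, Def.~\ref{def:witness} is met by Rules~(Pass)
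  and~(End), due to~(W4).  For~$\mc{G}$, we use Rules~(Idle), (End)
  and~(Rej) at~$\hat{s}$, $\star$ and~$\rej$, resp.  For $(\acc,n)$
  from~(W2) we use Rule~(Acc), which only increases~$n$.  For
  $(\dr_j,n)$ from~(W3) we use Rule~(Drain), which leaves~$n_{3-j}$
  unchanged.  It remains to consider $(\ell,n)$ with $n = \bar{N} - c$
  for a non-terminal configuration $(\ell,c)$.  We choose the rule
  according to the step taken by~$M$:
  \begin{itemize}
  \item \textbf{(Inc):} We have $n - \delta_i \in \Nat^2$ since
    $c_i < N$, and $(\widehat{\ell'}, n - \delta_i) \in W$ due to the
    next configuration.
  \item \textbf{(Zero):} Here, $(\widehat{\ell'},n) \in W$ due to the
    next configuration, and $(\widehat{\acc}, n + \delta_i) \in W$
    since $n_i = N$.
  \item \textbf{(Dec):} Here, $(\widehat{\ell''}, n + \delta_i) \in W$
    due to the next configuration, and
    $(\widehat{\dr}_{3-i},n) \in W$ since $n_i < N$. \qedhere
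  \end{itemize}
\end{proof}

\begin{lem}
  If~$M$ rejects, then its instance has a finite violation.
\label{lem:reject}
\end{lem}

\begin{proof}
  Take~$W$ and~$\bar{N}$ from Lemma~\ref{lem:witness}.  A
  \emph{monomial} is a finite product of tuples~$\lambda_k$
  and~$\kappa^n$.  It is \emph{dead} if some coordinate $k \in K$
  holds~$\lambda^2$.  By Lemma~\ref{lem:tokens}(a), the product of a
  dead monomial with any monomial is dead.  With
  $\rho \df \prod_{r \in \mc{G} \cup \mc{H}} \lambda_r$, we define
  \begin{equation*}
    Z \;\df\; \{\rho \lambda_s \kappa^n \mid (s,n) \in W\}
      \;\cup\; \{z \mid z \text{ is a dead monomial}\}.
  \end{equation*}
  Let~$X$ be the set of monomials~$x$ with $\{x\}G \subseteq Z$.
  Then, $XG \subseteq Z$, and for the reverse inclusion we distinguish
  two cases:
  \begin{itemize}
  \item If~$z$ is dead due to coordinate~$k$, then $z \in X$ and
    $z = z \lambda_k^2 \in XG$.
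  \item If $z = \rho \lambda_s \kappa^n$ with $(s,n) \in W$, choose
    $r \in \mc{G}$ and $(s,v) \in r$ according to
    Def.~\ref{def:witness}.  Let~$x$ be the product of $\kappa^{n-v}$
    and all~$\lambda_{r'}$ with
    $r' \in (\mc{G} \cup \mc{H}) \setminus \{r\}$.  For
    $(s',v') \in r$ we get
    $x \lambda_r \lambda_{s'} \kappa^{v'} =
     \rho \lambda_{s'} \kappa^{n-v+v'} \in Z$,
    and this is~$z$ for the port~$(s,v)$.  Every other element of~$G$
    lies in~$D$ or has a factor~$\lambda_{r'}$ with $r' \ne r$, so its
    product with~$x$ is dead.  Hence, $x \in X$ and $z \in XG$.
  \end{itemize}
  Thus, $Z = XG$, and analogously $Z = YH$ for a set~$Y$ of monomials.

  Since $(\ell_0,\bar{N}) \in W$, the monomial
  $z^{\ast} \df \rho \lambda_{\star} \kappa^{\bar{N}} =
   \rho \lambda_{\ell_0} \kappa^{\bar{N}} \mu_{\ell_0}$
  lies in~$ZU$.  It holds~$\lambda$ in every coordinate $k \in K$.
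  The $j$-th entry of a tuple is reached by the unique path labelled
  $a^{j-1} b$.  So, by Lemma~\ref{lem:tokens}, there is a
  formula~$\psi$ that holds for a monomial exactly if all its entries
  agree with those of~$z^{\ast}$.  No element of~$ZU'$
  satisfies~$\psi$.  Indeed, such an element is dead or of the form
  $\rho \lambda_s \kappa^n$ with $(s,n) \in W$.  In the latter case,
  either $s \in \St$ and some coordinate in~$\St$ holds~$1$, or
  $s = \star$ and $n \ne \bar{N}$.

  Finally, let~$i$ be the modal depth of~$\psi$, and let $X'$, $Y'$
  and~$Z'$ arise from $X$, $Y$ and~$Z$ by multiplying all elements
  with~$d_i$.  Then, $Z' = X'G = Y'H$, where~$X'$ and~$Y'$ are finite
  sets of finite trees by~(Cut2).  By~(Cut1), $\psi$ holds for
  $d_i z^{\ast} \in Z'U$ and for no element of~$Z'U'$.  Hence, $Z'$ is
  a finite violation.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:undecidable}]
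  Given~$M$, compute its instance and then~$e$ and~$f$ as in
  Lemma~\ref{lem:reduction}.  If~$M$ accepts, then $e \jdisc f$ by
  Lemmas~\ref{lem:accept} and~\ref{lem:reduction}(a), and in
  particular $e \jdisc_{\mc{C}} f$.  If~$M$ rejects, then
  $e \jdisc_{\mc{C}} f$ fails by Lemmas~\ref{lem:reject}
  and~\ref{lem:reduction}(b), as~$\mc{C}$ contains the finite trees.
  A decision procedure would thus separate the accepting from the
  rejecting machines.
\end{proof}

\noindent
Both cycles and nondeterminism are needed for this result.  If~$e$
and~$f$ have depth at most~$n$, then $e = d_n e$ and $f = d_n f$, so
that only finitely many pairs of processes have to be tested
by~(Cut2).  If~$e$ and~$f$ are deterministic, then join interaction
agrees with parameterised bisimilarity~\cite{GraMur25}, and
$e \jdisc f$ amounts to $e \le f$.

%----------------------------------------------------------------------
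\section{Conclusions and Future Work}
\label{sec:conclusions}

We studied when one environment discriminates at least as well as
another, for two notions of bisimilarity relative to an environment.
For Larsen's parameterised bisimilarity, the answer is simulation, with
no finiteness assumption and also in the weak setting.  Over
image-finite processes, simulation has to be replaced by inclusion of
the simulated finite trees.  For join interaction, simulation is still
necessary, but the preorder is undecidable on finite-state
environments.  Thus, the requirement that both processes follow the
same run of the environment makes the difference between a
polynomial-time and an undecidable problem.

Some questions on join interaction remain.  Our reduction needs two
actions, and we do not know whether the preorder is decidable for a
single one.  We also do not know its exact degree of undecidability
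over arbitrary processes, or its complexity for acyclic environments.
Regarding parameterised bisimilarity, it would be interesting to find
an analogue of the conjunctive closure for probabilistic and timed
systems.  The timed case requires a new idea, since Rule~(Cover) does
not preserve the determinism of delays.

%----------------------------------------------------------------------
\end{document}
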